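# $n$-level density of the low-lying zeros of primitive Dirichlet $L$-functions at a fixed height, with and without GRH

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-lying zeros of primitive Dirichlet $L$-functions are expected to have unitary statistics. Chandee and Lee proved this for the $n$-level density with Fourier support in $\sum|u_j|<4$, assuming GRH and averaging over the height. We remove the average in the region $\sum|u_j|+|\sum u_j|<4$. This implies their theorem, and we need only the density hypothesis in place of GRH. The result is unconditional if the support meets the hyperplane $\sum u_j=0$ inside $\sum|u_j|<40/11$. In particular, their theorem holds without GRH for total support below $40/11=3.63\ldots$.

## 1. Introduction

Montgomery [Mo] found, under RH and for restricted test functions, that pairs of zeros of $\zeta(s)$ are spaced like eigenvalues of a large random unitary matrix. Rudnick and Sarnak [RS] extended this to $n$-tuples, where the limiting density is
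$$W^{(n)}(x)=\det\Big(\frac{\sin\pi(x_j-x_k)}{\pi(x_j-x_k)}\Big)_{j,k\le n}.$$
They required Fourier support in $\sum|u_j|<2$, the range in which only diagonal terms matter. Katz and Sarnak [KS] predicted the same density near the central point in unitary families. Hughes and Rudnick [HR] treated the diagonal range for characters of a prime modulus.

An average over the modulus brings off-diagonal terms within reach. Under GRH, the support was doubled for pairs by Özlük [Oz], and for primitive characters by Chandee, Lee, Liu and Radziwiłł [CLLR]. Chandee and Lee [CL] reached $\sum|u_j|<4$ for every $n$. They assume GRH and integrate over the height $t$ against $e^{-t^2}$, and they ask whether this integration can be avoided. It has since been removed from the sixth and eighth moments of the family [CLMR]. For $n=1$, Drappeau, Pratt and Radziwiłł [DPR] reach $|u|<2+50/1093$ with neither GRH nor the average.

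Fix a smooth function $\mathcal W\ge0$, not identically zero and supported in $[1,2]$. Put $\lambda=\log Q$ and
$$\langle F\rangle=\frac1D\sum_q\frac{\mathcal W(q/Q)}{\varphi(q)}\sum_{\chi\bmod q}^{*}F(\chi),\qquad D=\sum_q\mathcal W(q/Q)\frac{\varphi^*(q)}{\varphi(q)},$$
where the star restricts to the $\varphi^*(q)$ primitive characters. Our test functions are the entire functions
$$f(x)=\int_{\mathbb R^n}\hat f(u)e(u\cdot x)\,du,\qquad \hat f\in C_c^\infty(\mathbb R^n).$$
Write the nontrivial zeros of $L(s,\chi)$, with multiplicity, as $\frac12+i\gamma_j$, where $\gamma_j$ may be complex. The $n$-level density at height $t$ is
$$\mathcal L(f;t)=\Big\langle\sum_{j_1,\dots,j_n\ \mathrm{distinct}}f\Big(\frac{\lambda}{2\pi}(\gamma_{j_1}-t),\dots,\frac\lambda{2\pi}(\gamma_{j_n}-t)\Big)\Big\rangle .$$
Let $|u|_1=\sum|u_j|$ and $s(u)=\sum u_j$.

Let $N(\sigma;R,T)$ count the zeros with real part at least $\sigma$ and height at most $T$ of all primitive $L$-functions of conductor at most $R$. For $A\ge2$, consider the estimate
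$$N(\sigma;R,T)\ll_\epsilon (RT)^{2A(1-\sigma)+\epsilon}\qquad(\tfrac12\le\sigma\le1,\ R,T\ge1).\tag{$D_A$}$$
We call $(D_2)$ the *density hypothesis*. It follows from GRH.

**Theorem 1.1.** *Let $n\ge1$, and let $\hat f$ be supported in*
$$|u|_1+|s(u)|<4.\tag{1.1}$$
*Assume one of the following:*

1. *$|u|_1<40/11$ at each point of the support where $s(u)=0$;*
2. *the density hypothesis holds.*

*Then, for every fixed real $t$, and more generally for $|t|\le Q^{o(1)}$,*
$$\lim_{Q\to\infty}\mathcal L(f;t)=\int_{\mathbb R^n}f(x)W^{(n)}(x)\,dx.\tag{1.2}$$

An average over $t$ sees only a small neighbourhood of the hyperplane $s(u)=0$. We therefore obtain the following strengthening of [CL, Theorem 1.1].

**Corollary 1.2.** *Suppose that $|u|_1<40/11$ at each point of $\operatorname{supp}\hat f$ where $s(u)=0$. Then, unconditionally,*
$$\lim_{Q\to\infty}\frac1{\sqrt\pi}\int_{\mathbb R}\mathcal L(f;t)e^{-t^2}dt=\int_{\mathbb R^n} f(x)W^{(n)}(x)\,dx .$$
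*Under the density hypothesis, $40/11$ may be replaced by $4$.*

We use two results about zeros.

* **(Z)** There is $\sigma_0<1$ such that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\sigma_0$. This is the main theorem of the recent preprint [OAI], with $\sigma_0=7/8$.
* Heath-Brown [HB, Theorem 2] (see also [Pi, §4]) proved that $N(\sigma;R,T)\ll(R^2T^{6/5})^{20(1-\sigma)/9+\epsilon}$ for $\frac12\le\sigma\le1$. This gives $(D_{20/9})$.

They enter only through Lemma 3.3, and under GRH neither citation is needed. We make no use of the proof of GRH claimed in [Li].

One would like (1.2) unconditionally on all of $|u|_1<4$. We fall short of this in two ways.

* We prove nothing at a fixed height outside (1.1). For $n=1$ the whole region would mean one-level density with support $(-4,4)$. For products of even functions, (1.1) amounts to $|u|_1<2$, so the gain at a fixed height concerns other test functions.
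* On the hyperplane, the range $40/11\le|u|_1<4$ remains conditional. Any exponent $A$ in $(D_A)$ gives the range $|u|_1<2A/(A-1)$.

The proof runs as follows. Sections 2 and 4 reduce the problem to bilinear forms in coprime products of primes, following [RS] and [CL]. Section 3 collects lemmas. In Section 5 we switch to the complementary divisor, as in the asymptotic large sieve of Conrey, Iwaniec and Soundararajan [CIS], and expand the result in Ramanujan sums. This is close in spirit to the circle method treatments of the variance of primes in progressions in [GV] and [HS]. The additive large sieve then disposes of the unbalanced terms for arbitrary coefficients, so no average over $t$ is needed. The balanced terms need only a mean square estimate for primes. Section 6 identifies the answer through the Borodin–Okounkov identity, which was applied to traces of unitary matrices in [JL].

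## 2. Initial setup for the proof of Theorem 1.1

Assume (Z) and $(D_A)$, and put $\alpha=A/(A-1)\le2$. Call $u$ *admissible* if it satisfies (1.1) and, in case $s(u)=0$, also $|u|_1<2\alpha$. The admissible points form an open set. We shall prove (1.2) whenever $\hat f$ has admissible support. Taking $A=20/9$ and $A=2$ gives Theorem 1.1.

Let $Z^\sharp(f)$ be the sum over zeros in $\mathcal L(f;t)$, and let $Z(f)$ be the same sum with repeated indices allowed. For a set partition $G$ of $\{1,\dots,n\}$, let $\iota_G:\mathbb R^{|G|}\to\mathbb R^n$ make the coordinates in each block equal. Then $Z(f)=\sum_GZ^\sharp(f\circ\iota_G)$.

The Fourier support of $f\circ\iota_G$ lies in the image of $\operatorname{supp}\hat f$ under summation over blocks. This map preserves $s(u)$ and does not increase $|u|_1$, so it preserves admissibility. By induction on $n$, it suffices to prove
$$\langle Z(f)\rangle\longrightarrow\mathcal S(f):=\sum_G\int (f\circ\iota_G)\,W^{(|G|)}.\tag{2.1}$$

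For real $g\in C_c^\infty(\mathbb R)$ with support in a fixed interval, put $\check g(x)=\int g(u)e(ux)du$, $h(v)=g(-v)$ and
$$P(g)=\frac1\lambda\sum_m\frac{\Lambda(m)\chi(m)}{m^{1/2+it}}\,g\Big(\frac{\log m}\lambda\Big).$$
The explicit formula [IK, Theorem 5.12], which is unconditional, and Stirling's formula give
$$\sum_\gamma\check g\Big(\frac\lambda{2\pi}(\gamma-t)\Big)=g(0)-P(g)-\overline{P(h)}+O\Big(\|g\|_{C^2}\frac{\log(2+|t|)}\lambda\Big).\tag{2.2}$$

Consider at most $n$ polynomials $C_i=\sum c_i(m)\chi(m)$. By Cauchy's inequality and the submultiplicativity of $\tau_n$, the coefficients of $\prod C_i$ have squared $\ell^2$-norm at most
$$\prod_i\sum_m\tau_n(m)|c_i(m)|^2.\tag{2.3}$$
If the product has length at most $Q^2$, the large sieve (Lemma 3.1) bounds $\langle|\prod C_i|^2\rangle$ by a constant times (2.3). The factor belonging to $P(g)$ is $O(\|g\|_\infty^2)$.

Suppose that $\hat f=\prod g_j(u_j)$, with real $g_j$, is supported in a closed box of admissible points. Condition (1.1) says that every subsum of the coordinates lies in $(-2,2)$. Hence any product of the $P(g_j)$, or of the $P(h_j)$, has length less than $Q^2$. Multiplying out (2.2) and using Cauchy's inequality, we get
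$$\langle|Z(f)|\rangle\ll\log^n(2+|t|)\prod_j\|g_j\|_{C^2}\qquad(t\in\mathbb R).\tag{2.4}$$
For $|t|\le Q^{o(1)}$ we also get
$$\langle Z(f)\rangle=\sum_{I\cap J=\emptyset}(-1)^{|I|+|J|}C(I,J)\prod_{\ell\notin I\cup J}g_\ell(0)+o(1),\tag{2.5}$$
where
$$C(I,J)=\Big\langle\prod_{i\in I}P(g_i)\prod_{j\in J}\overline{P(h_j)}\Big\rangle .$$

By a partition of unity and Fourier series, a general $\hat f$ with admissible support is a series of such products. Only finitely many boxes occur, and the series converges absolutely with respect to $\prod\|g_j\|_{C^2}$. The latter quantity also bounds $\mathcal S$. By (2.4), it therefore suffices to prove (2.1) for products.

To state the limit of $C(I,J)$, write $u_S=\sum_{i\in S}u_i$ and $x_+=\max(x,0)$. Put $\mathcal E(\emptyset,\emptyset)=1$, and put $\mathcal E(I,J)=0$ if exactly one of $I,J$ is empty. Otherwise let
$$\mathcal E(I,J)=-\sum_{S\subseteq I,\,T\subseteq J}(-1)^{|S|+|T|}\int_{u_i,v_j>0}(u_I-u_S-v_T-1)_+\,\delta(u_I-v_J)\prod_{I} g_i(u_i)\prod_{J} h_j(v_j)\,du\,dv,$$
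where $\delta$ is the Dirac mass. A *matching* $\sigma\subseteq I\times J$ is a possibly empty set of disjoint pairs. We write $I_\sigma,J_\sigma$ for its unmatched indices.

**Proposition 2.1.** *If $g_\ell(0)\ne0$ for all $\ell\notin I\cup J$, then*
$$C(I,J)\longrightarrow\mathcal M(I,J):=\sum_\sigma\mathcal E(I_\sigma,J_\sigma)\prod_{(i,j)\in\sigma}\int_0^\infty vg_i(v)h_j(v)\,dv .$$

We prove this in Sections 4 and 5.

## 3. Preliminary lemmas

Let $\mathcal F(B)$ be the set of pairs $(\psi,\tau)$, where $\psi$ is primitive of conductor $\mathfrak q\ge1$ and $\mathfrak q(1+|\tau|)\le B$. We give it the product of counting measure and Lebesgue measure. Norms of sequences are $\ell^2$-norms.

**Lemma 3.1 (Large sieve inequalities).** *If $a$ is supported on $m\le X$, then*
$$\sum_{r\le R}\sum_{b\bmod r}^*\Big|\sum a(m)e(bm/r)\Big|^2\ll(R^2+X)\|a\|^2,\tag{3.1}$$
$$\sum_{q\le R,\ d\mid q}\frac q{\varphi(q)}\sum_{\chi\bmod q}^*\Big|\sum a(m)\chi(m)\Big|^2\ll(R^2/d+X)\|a\|^2,\tag{3.2}$$
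$$\int_{\mathcal F(B)}\Big|\sum a(m)\psi(m)m^{-i\tau}\Big|^2\ll(B^2+X)\log(2B)\|a\|^2.\tag{3.3}$$

See [IK, Chapter 7]. For (3.2), note that the Farey fractions involved are $d/R^2$-spaced. For (3.3), apply Gallagher's hybrid inequality to dyadic ranges of $\mathfrak q$.

Put $w=\int\mathcal W$ and $w_0=\int\mathcal W(x)\,dx/x$, and define
$$U(y)=\sum_{j\ge1}\frac1j\mathcal W\Big(\frac{|y|}j\Big)-w_0,\qquad U_H(y)=\frac1HU\Big(\frac yH\Big).$$

**Lemma 3.2.** *The function $U$ is Schwartz, and $\int_{\mathbb R}U=-w$. For $G,G'\in C_c^\infty(\mathbb R)$ and $H\ge1$,*
$$\lambda\iint G(x)G'(y)Q^{(x+y)/2-it(x-y)}U_H(Q^x-Q^y)\,dx\,dy=-w\int_{(\log H)/\lambda}^\infty GG'+O\Big(\frac{\log(2+|t|)}\lambda\Big).$$
*The implied constant depends only on $\mathcal W$ and the $C^1$-norms of $G$ and $G'$.*

*Proof.* We have $U=-w_0$ on $[-1,1]$. For $y>0$, Poisson summation gives $U(y)=\sum_{k\ne0}\widehat{\mathcal W_1}(ky)$, where $\mathcal W_1(x)=\mathcal W(1/x)/x$. Hence $U$ is Schwartz.

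Let $\widetilde{\mathcal W}$ be the Mellin transform of $\mathcal W$. For $\operatorname{Re}s<0$,
$$\widetilde{\mathcal W}(s)\zeta(1-s)=\int_0^\infty(U(y)+w_0)y^{s-1}dy=\int_1^\infty U(y)y^{s-1}dy-\frac{w_0}s .$$
Continuing to $s=1$ gives $\int_0^\infty U=w\zeta(0)=-w/2$.

In the double integral put $Q^x=He^{\xi+\theta/2}$ and $Q^y=He^{\xi-\theta/2}$. The left side becomes
$$\frac1\lambda\iint G\Big(\frac{\log H+\xi+\theta/2}\lambda\Big)G'\Big(\frac{\log H+\xi-\theta/2}\lambda\Big)K(\xi,\theta)\,d\theta\,d\xi,$$
with $K(\xi,\theta)=e^{\xi-it\theta}U(2e^\xi\sinh(\theta/2))$. For $\xi\le0$ we have $\int(1+|\theta|)|K|\,d\theta\ll e^\xi(1+|\xi|)^2$. For $\xi>0$, substitute $y=2e^\xi\sinh(\theta/2)$ and use $|\theta|\le|y|e^{-\xi}$. This gives
$$\int K\,d\theta=-w+O\big(\min(1,(1+|t|)e^{-\xi})\big),\qquad\int|\theta K|\,d\theta\ll e^{-\xi}.$$
Deleting $\theta$ from the arguments of $G$ and $G'$ changes their product by $O(|\theta|/\lambda)$. Integrating over $\xi$ completes the proof. ∎

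The next lemma is the classical use of zero density for mean squares of prime sums, which goes back to Selberg.

**Lemma 3.3.** *Fix $k\ge1$ and $\eta>0$. Let $V_1,\dots,V_k$ be supported in $[\frac12,2]$, with derivatives of each order uniformly bounded. Let $Y=\prod P_i\ge2$, where $P_i\ge Y^\eta$, and put*
$$D_i=\sum_m\frac{\Lambda(m)\psi(m)}{m^{1+i\tau}}V_i\Big(\frac m{P_i}\Big),\qquad D_i^0=\mathbf 1_{\mathfrak q=1}\int V_i\Big(\frac x{P_i}\Big)\frac{dx}{x^{1+i\tau}}.$$
*There is $\eta'>0$ such that, for $1\le B\le Y^{1/A-\eta}$,*
$$\int_{\mathcal F(B)}\Big|\prod_iD_i-\prod_iD_i^0\Big|^2\ll Y^{-\eta'}.$$

*Proof.* Mellin inversion and a contour shift give
$$D_i=D_i^0-\sum_\rho\widetilde V_i(\rho-1-i\tau)P_i^{\rho-1-i\tau}+O(P_i^{-1}\log Y),$$
where $\rho$ runs over the nontrivial zeros of $L(s,\psi)$. Fix a small $\epsilon>0$. Let $\beta=\beta(\psi,\tau)$ be the maximum of $\frac12$ and the real parts of the zeros with $|\operatorname{Im}\rho-\tau|\le Y^\epsilon$. Then $\beta\le\sigma_0$ by (Z), where we take $\sigma_0\geq\frac12$. The decay of $\widetilde V_i$ gives $D_i-D_i^0\ll P_i^{\beta-1}\log Y$.

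The part $\mathfrak q=1$, $|\tau|\le Y^\epsilon$ therefore contributes $O(Y^{2\epsilon-2\eta(1-\sigma_0)})$. Elsewhere $D_i^0\ll Y^{-1}$, so the integrand is $O(Y^{2\beta-2+\epsilon})$.

Apply $(D_A)$ to dyadic ranges of $\mathfrak q$. The part of $\mathcal F(B)$ on which $\beta\ge\sigma$ then has measure $\ll Y^{O(\epsilon)}B^{2A(1-\sigma)}$; for $\sigma=\frac12$ this is the trivial bound. Splitting the range of $\beta$ into intervals of length $\epsilon$, we bound the remaining integral by
$$Y^{O(\epsilon)}\max_{1/2\le\sigma\le\sigma_0}(B^A/Y)^{2(1-\sigma)}\ll Y^{O(\epsilon)-2A\eta(1-\sigma_0)}.$$
Taking $\epsilon$ small proves the lemma. ∎

Let $\mathfrak c_r(h)$ be the Ramanujan sum, and put
$$\omega_q(h)=\frac1{\varphi(q)}\sum_{d\mid(q,h)}\mu(q/d)\varphi(d).$$
Orthogonality of primitive characters reads
$$\frac1{\varphi(q)}\sum_{\chi\bmod q}^*\chi(m)\bar\chi(m')=\mathbf 1_{(q,mm')=1}\,\omega_q(m-m').$$

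**Lemma 3.4.** *We have*
$$\omega_q(h)=\sum_{q=cr,\ (c,r)=1}\frac{\mu(c)}{c\varphi(c)}\frac{\mathfrak c_r(h)}r.\tag{3.4}$$
*If $(m,m')=1$, then*
$$\mathfrak c_r(m-m')=\frac r{\varphi(r)}\sum_{\substack{r=\mathfrak qkdd'\\ d\mid m,\ d'\mid m'}}\frac{\mu^2(k)\mu(d)\mu(d')}k\sum_{\psi\bmod\mathfrak q}^*\psi(m)\bar\psi(m'),\tag{3.5}$$
*where $\mathfrak q,k,d,d'$ are pairwise coprime.*

*Proof.* Both sides of each identity are multiplicative in the modulus. For $j\ge2$ we have $\omega_{p^j}=\mathfrak c_{p^j}/p^j$, and $\omega_p=\mathfrak c_p/p-1/(p(p-1))$. This proves (3.4), and it proves (3.5) at primes $p\nmid mm'$. If $p\mid mm'$, then $p\nmid m-m'$, and both sides of (3.5) equal $\mu(p^j)$ at $r=p^j$. ∎

## 4. Extracting the main contribution of $C(I,J)$

Multiply each $g_i$ and $h_j$ by a smooth cutoff that vanishes below $\eta$ and equals $1$ above $2\eta$. By (2.3) and Cauchy's inequality, this changes $C(I,J)$ by $O(\eta)+o(1)$. It changes $\mathcal M(I,J)$ by $O(\eta)$. So we may assume that these functions are supported in $(0,\infty)$.

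Under the hypothesis of Proposition 2.1, the point with coordinates $u_i$ on $I$, $-v_j$ on $J$ and $0$ elsewhere is admissible whenever $u_i,v_j$ lie in the supports. By compactness, there is $\epsilon_0\in(0,1)$ such that on the supports
$$u_i,v_j\ge\epsilon_0,\qquad u_I,v_J\le2-\epsilon_0,\qquad |u_I-v_J|\le\epsilon_0\ \Rightarrow\ u_I,v_J\le\alpha-\epsilon_0.\tag{4.1}$$

Put $z=Q^{\epsilon_0/100}$ and $X=Q^2/z^6$. Let $\mathcal N$ be the set of squarefree $m\le X$ all of whose prime factors exceed $z$. Its elements have $O(1)$ divisors, and $\sum_{d\in\mathcal N}1/d\ll1$. For a sequence $a$ on $\mathcal N$, let $a^{(d)}$ be its restriction to multiples of $d$. Then
$$\sum_d\|a^{(d)}\|^2\ll\|a\|^2.\tag{4.2}$$

**Lemma 4.1.** *If a kernel $K(m,m')$ on a product of subsets of $\mathcal N$ has operator norm $\|K\|$, then $K(m,m')\mathbf 1_{(m,m')=1}$ has norm $O(\|K\|)$.*

*Proof.* Insert $\sum_{d\mid(m,m')}\mu(d)$, and apply Cauchy's inequality and (4.2). ∎

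Define
$$a_I(m)=\frac{\mu^2(m)}{m^{1/2+it}}\sum_{\prod_{i\in I}p_i=m}\ \prod_{i\in I}\frac{\log p_i}\lambda\, g_i\Big(\frac{\log p_i}\lambda\Big),$$
and define $b_J$ in the same way from the $h_j$. These sequences are supported on $\mathcal N$ and have norm $O(1)$. Restricting the proof of (2.3) to the relevant tuples gives the following.

> **(4.3)** Tuples containing a higher prime power, a repeated prime, or one of $O(1)$ prescribed primes contribute a sequence of norm $O(z^{-1/5})$ to the coefficients of $\prod P(g_i)$ or $\prod P(h_j)$.

By the large sieve,
$$C(I,J)=\sum_{m,m'}a_I(m)\overline{b_J(m')}\langle\chi(m)\bar\chi(m')\rangle+o(1).$$

The equalities $p_i=p_j$ with $i\in I$, $j\in J$ define a matching $\sigma$. Fix $\sigma$ and the matched primes, and let $d$ be their product. The remaining sum is
$$\sum_{(m,m')=(mm',d)=1}a_{I_\sigma}(m)\overline{b_{J_\sigma}(m')}\big\langle|\chi(d)|^2\chi(m)\bar\chi(m')\big\rangle .$$
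By Lemma 4.1 and (3.2), the moduli sharing a prime with $d$ may be restored at a cost $O(1/z)$. By the same results and (4.3), the condition $(mm',d)=1$ may be dropped at a cost $O(z^{-1/5})$.

The sum over the matched primes has total absolute weight $O(1)$, and the prime number theorem evaluates it. Therefore
$$C(I,J)=\sum_\sigma N(I_\sigma,J_\sigma)\prod_{(i,j)\in\sigma}\int_0^\infty vg_i(v)h_j(v)\,dv+o(1),\tag{4.4}$$
where
$$N(I,J)=\sum_{(m,m')=1}a_I(m)\overline{b_J(m')}\langle\chi(m)\bar\chi(m')\rangle\ll1.$$
Clearly $N(\emptyset,\emptyset)=1$. A matching contributes only if its paired functions have overlapping supports. In that case $(I_\sigma,J_\sigma)$ inherits (4.1), because the matched variables can add equal positive amounts to $u_I$ and $v_J$.

## 5. Calculation of $N(I,J)$

By (4.4), Proposition 2.1 follows from the next result.

**Proposition 5.1.** *If $(I,J)\ne(\emptyset,\emptyset)$ and (4.1) holds, then $N(I,J)\to\mathcal E(I,J)$.*

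By multilinearity, we may assume that each $g_i$ and $h_j$ is supported in an interval of length at most $\epsilon_0/(100n)$. Let $M$ and $M'$ be the maxima of $Q^{u_I}$ and $Q^{v_J}$ on the supports. Then $a=a_I$ is supported in $[M/z,M]$ and $b=b_J$ in $[M'/z,M']$. After conjugating, we may assume $M\ge M'$. The pair $m=m'=1$ does not occur, so $m\ne m'$ throughout $N(I,J)$.

### 5.1. Expansion in Ramanujan sums

For $\ell\mid c$ put
$$\kappa(\ell,c)=\frac{\mu(c)\mu(\ell)}{\ell^2c\varphi(c)},\qquad r_\ell=\frac r{(r,\ell)},\qquad H_r=\frac{r_\ell Q}c,\qquad R=\frac Q{z^3},$$
and
$$\Sigma(\ell,c)=\sum_{r\le R}\ \sum_{(m,m')=1}a(m)\overline{b(m')}\,\mathfrak c_r(m-m')\,U_{H_r}(m-m').$$
Note that $rQ/c^2\le H_r\le rQ$.

**Lemma 5.2.** *We have*
$$D\cdot N(I,J)=Q\sum_{c\le z}\sum_{\ell\mid c}\kappa(\ell,c)\Sigma(\ell,c)+O(Q\lambda^3/z),$$
*and*
$$D\sim wQ\sum_c\sum_{\ell\mid c}\kappa(\ell,c)=wQ\prod_p(1-p^{-2}-p^{-3}).$$

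*Proof.* Put $\Delta(h)=\sum_q\mathcal W(q/Q)\omega_q(h)$. If $(m,m')=1$ and $p\mid mm'$, then $\omega_{p^j}(m-m')=\mu(p^j)/\varphi(p^j)$. Hence
$$\Delta(m-m')=\sum_{d\mid m,\ d'\mid m'}\frac{\mu(d)\mu(d')}{\varphi(d)\varphi(d')}\sum_q\frac{\mathcal W(dd'q/Q)}{\varphi(q)}\sum_{\chi\bmod q}^*\chi(m)\bar\chi(m').$$
The term $d=d'=1$ is $D\langle\chi(m)\bar\chi(m')\rangle$. Every other term has $dd'>z$. By (3.2), its bilinear form on arbitrary sequences $a,b$ on $\mathcal N$ is
$$\ll\frac1Q\Big(\frac{Q^2}{(dd')^2}+\frac Xd\Big)^{1/2}\Big(\frac{Q^2}{(dd')^2}+\frac X{d'}\Big)^{1/2}\|a^{(d)}\|\|b^{(d')}\|\ll\frac Qz\,\frac{\|a^{(d)}\|\|b^{(d')}\|}{\sqrt{dd'}}.$$
Sum over $d,d'$ using Cauchy's inequality and (4.2), and apply Lemma 4.1. Thus we may replace $D\langle\chi(m)\bar\chi(m')\rangle$ by $\Delta(m-m')$ at a cost $O(Q/z)$.

The identity $\varphi(d)/\varphi(cd)=\varphi(c)^{-1}\sum_{\ell\mid(c,d)}\mu(\ell)/\ell$ gives
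$$\Delta(h)=\sum_c\sum_{\ell\mid c}\frac{\mu(c)\mu(\ell)}{\ell\varphi(c)}S_{\ell,c}(h),\qquad S_{\ell,c}(h)=\sum_{d:\ \ell d\mid h}\mathcal W\Big(\frac{c\ell d}Q\Big).\tag{5.1}$$
Since $D=\Delta(0)$ and $S_{\ell,c}(0)=wQ/(c\ell)+O(1)$, the assertion about $D$ follows.

Now use $\mathbf 1_{k\mid h}=k^{-1}\sum_{r\mid k}\mathfrak c_r(h)$. We apply it either directly or, for $h\ne0$, after replacing $d$ by $|h|/(\ell d)$. The results are
$$S_{\ell,c}(h)=\sum_r\frac{\mathfrak c_r(h)}{\ell r_\ell}\sum_j\frac1j\mathcal W\Big(\frac{c\ell r_\ell j}Q\Big),\tag{5.2}$$
$$S_{\ell,c}(h)=\sum_r\frac{\mathfrak c_r(h)}{\ell r_\ell}\sum_j\frac1j\mathcal W\Big(\frac{|h|}{H_rj}\Big).\tag{5.3}$$

If (5.2) is used for every $c$, we get $\Delta=\sum_r\varrho(r)\mathfrak c_r$. The Ramanujan sums are linearly independent, so (3.4) shows that
$$\varrho(r)=\frac1r\sum_{(c,r)=1}\frac{\mu(c)}{c\varphi(c)}\mathcal W\Big(\frac{cr}Q\Big)\ll\frac1Q .$$

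For $0<|h|\le X$, use instead (5.3) when $c\le z$ and (5.2) when $c>z$. In (5.3) only $r\le z^2X/Q<R$ occur.

For $r>R$, the coefficient of $\mathfrak c_r(h)$ is therefore independent of $h$. It is $O(\lambda^2/r)$, and it vanishes for $r>2Q/z$. By (3.1) on dyadic ranges, these terms form a kernel of norm $O(\lambda^3(Q/z+X/R))=O(Q\lambda^3/z)$.

For $r\le R$ and $c\le z$ we have $Q/(c\ell r_\ell)\ge z$. By Poisson summation, the sum over $j$ in (5.2) is then $w_0+O(Q^{-100})$. So the coefficient of $\mathfrak c_r(h)$ is
$$\varrho(r)+\sum_{c\le z}\sum_{\ell\mid c}\frac{\mu(c)\mu(\ell)}{\ell^2\varphi(c)r_\ell}U\Big(\frac h{H_r}\Big)+O(Q^{-99}).$$
By (3.1), the terms $\varrho(r)$ form a kernel of norm $O((R^2+X)/Q)=O(Q/z)$. The middle term equals $Q\sum\kappa(\ell,c)U_{H_r}(h)$. Lemma 4.1 completes the proof. ∎

It remains to prove, uniformly for $\ell\mid c$ and $c\le z$, that
$$\Sigma(\ell,c)=w\,\mathcal E(I,J)+o(\log 2c).\tag{5.4}$$
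Since $\sum|\kappa(\ell,c)|\log2c$ converges, this and Lemma 5.2 imply Proposition 5.1.

### 5.2. The unbalanced terms

Write $U_H(h)=\int\hat U(H\beta)e(\beta h)\,d\beta$. For $r\asymp R'$ we have $\hat U(H_r\beta)\ll(1+|\beta|R'Q/z^2)^{-2}$. Open the Ramanujan sum, and apply Cauchy's inequality, (3.1) and Lemma 4.1. The terms $r\asymp R'\le R$ contribute to $\Sigma(\ell,c)$
$$\ll\frac{z^2}{R'Q}(R'^2+M)^{1/2}(R'^2+M')^{1/2}\ll\frac1z+\frac{z^2\sqrt{MM'}}{R'Q}.\tag{5.5}$$

Suppose that $M\ge z^{10}M'$. This includes the case $J=\emptyset$. Then $|m-m'|\gg M/z$, so the decay of $U$ makes the terms $r\le M/(z^2Q)$ negligible. For larger $R'$, the bound (5.5) is $O(1/z)$. Hence $\Sigma(\ell,c)\ll\lambda/z$. Also $\mathcal E(I,J)=0$, because $u_I\ne v_J$ on the supports. This proves (5.4) in this case.

### 5.3. The balanced terms

Now suppose that $M<z^{10}M'$. By (4.1), $M\le Q^{\alpha-\epsilon_0}$. By (5.5), we may restrict to $r\le R_1:=Mz^3/Q$, which is at most $R$.

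Insert (3.5), and write $m=dm_0$ and $m'=d'm_0'$. The primes dividing $d$ and $d'$ are indexed by subsets $S\subseteq I$ and $T\subseteq J$. These subsets are proper, since $m_0,m_0'\ge M/(z^{11}R_1)>1$. We obtain
$$\Sigma(\ell,c)=\sum_{S\subsetneq I,\,T\subsetneq J}(-1)^{|S|+|T|}\sum_{kdd'\le R_1}\frac{\mu^2(kdd')}k\,a_S(d)\overline{b_T(d')}\ \Theta+o(1).\tag{5.6}$$
Here, with $r=\mathfrak qkdd'$,
$$\Theta=\sum_{\substack{\mathfrak q:\ r\le R_1\\(\mathfrak q,kdd')=1}}\frac r{\varphi(r)}\sum_{\psi\bmod\mathfrak q}^*\ \sum_{m_0,m_0'}a_{I\setminus S}(m_0)\overline{b_{J\setminus T}(m_0')}\,\psi(m)\bar\psi(m')\,U_{H_r}(m-m'),$$
subject to $(m_0,m_0')=(m_0m_0',dd')=1$. We have
$$\sum_{k,d,d'}\frac{|a_S(d)b_T(d')|}{k\sqrt{dd'}}\ll\lambda .$$
So an error $O(Q^{-\eta}/\sqrt{dd'})$ in $\Theta$, with any fixed $\eta>0$, is acceptable.

**Separating the variables.** Apply a smooth dyadic partition to each prime in $m_0$ and $m_0'$. This gives $\lambda^{O(1)}$ pieces, on each of which $m_0\asymp Y$ and $m_0'\asymp Y'$. Put $Y_*=\max(dY,d'Y')\ll M$ and $T_r=1+Y_*/H_r$.

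Multiply $U_{H_r}(m-m')$ by smooth cutoffs equal to $1$ on these ranges. Regard the product as a function $F$ of $x=\log(m/m')$ and $y=\log m'$. Its support has bounded diameter, and
$$\partial_x^i\partial_y^jF\ll H_r^{-1}T_r^i\,(1+|m-m'|/H_r)^{-2}.$$
Since $|m-m'|\gg Y_*\min(1,|x|)$, this derivative has $L^1$-norm $O(T_r^i/Y_*)$. Fourier inversion gives, for all real $m_0,m_0'$ in the ranges,
$$U_{H_r}(dm_0-d'm_0')=\iint\Phi_r(\tau,\tau')\,m_0^{-i\tau}m_0'^{\,i\tau'}d\tau\,d\tau',\tag{5.7}$$
where, for every $K>0$,
$$\Phi_r(\tau,\tau')\ll_K Y_*^{-1}(1+|\tau-\tau'|)^{-K}(1+|\tau|/T_r)^{-K}.$$

Up to a negligible error, we may restrict to $|\tau-\tau'|\le z$ and $|\tau|\le zT_r$. Since $\mathfrak qT_r\ll R_1/(dd')$, both $(\psi,\tau+t)$ and $(\psi,\tau'+t)$ then lie in $\mathcal F(B)$, where
$$B=\frac{z^2R_1}{dd'}=\frac{Mz^5}{Qdd'}.$$
Now $M^{1-1/A}=M^{1/\alpha}\le Q/z^{50}$, and $M\ll z^{11}\min(dY,d'Y')$. For large $Q$ it follows that
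$$B\le\min(Y,Y')^{1/A}/z.\tag{5.8}$$

Consider a sum of the shape $\Theta$ with arbitrary bounded coefficients $a'(m_0)m_0^{-it}$ and $b'(m_0')m_0'^{-it}$, and with no coprimality conditions on $m_0,m_0'$. By (5.7) and Cauchy's inequality it is, up to a negligible error,
$$\ll\frac\lambda{Y_*}\Big\|\sum a'(m)\psi(m)m^{-i\tau}\Big\|_{L^2(\mathcal F(B))}\Big\|\sum b'(m)\psi(m)m^{-i\tau}\Big\|_{L^2(\mathcal F(B))}.\tag{5.9}$$
By (3.3), (5.8) and $\sqrt{YY'}/Y_*\le1/\sqrt{dd'}$, this is $O(\lambda^2\|a'\|\|b'\|/\sqrt{dd'})$.

**Replacing primes by their density.** We make three changes in $\Theta$, each with an acceptable error.

1. Drop the condition $(m_0,m_0')=1$ by Möbius inversion. A common divisor other than $1$ exceeds $z$, so it shortens both polynomials by a factor $z$. As $B^2\le\min(Y,Y')/z$, the bound from (3.3) gains a factor $1/z$. We sum over the common divisors by (4.2).

2. Drop the condition $(m_0m_0',dd')=1$, and allow repeated primes and prime powers. By (4.3), the error gains a factor $z^{-1/5}$.

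3. Each polynomial is now a product of factors $\lambda^{-1}P_i^{1/2}D_i$ as in Lemma 3.3, whose hypotheses hold by (4.1) and (5.8). Replace $\prod D_i$ by $\prod D_i^0$ in both polynomials. Since $\prod D_i^0$ has bounded $L^2$-norm, Lemma 3.3 and (5.9) show that the error is acceptable.

Only $\mathfrak q=1$ now remains, and each sum against $\Lambda$ has become an integral. Undo (5.7) and the dyadic partition.

**The main term.** Let $G$ be the convolution of the $g_i$ with $i\in I\setminus S$, and let $G'$ be that of the $h_j$ with $j\in J\setminus T$. Write $p_i=Q^{u_i}$ for $i\in S$ and $p_j=Q^{v_j}$ for $j\in T$. Apart from its sign, the term $(S,T)$ of (5.6) has become
$$\sum_{(p_i),(p_j)}\ \prod_{S}\frac{g_i(u_i)\log p_i}{\lambda p_i}\prod_{T}\frac{h_j(v_j)\log p_j}{\lambda p_j}\sum_{k:\ r=kdd'\le R_1}\frac{\mu^2(r)\,r}{k\varphi(r)}\,\mathcal I_r,$$
where
$$\mathcal I_r=\iint G(x-u_S)G'(y-v_T)Q^{(x+y)/2-it(x-y)}U_{H_r}(Q^x-Q^y)\,dx\,dy .$$
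Since $\log H_r=\log(rQ)+O(\log 2c)$, Lemma 3.2 gives
$$\lambda\mathcal I_r=-w\int_{x>1+u_S+v_T+(\log k)/\lambda}G(x-u_S)G'(x-v_T)\,dx+o(\log2c).$$
The integral on the right vanishes when $rQ>M$, so the restriction $r\le R_1$ may be dropped from it.

The number $dd'$ has $O(1)$ prime factors, all larger than $z$. Hence, when it is squarefree,
$$\sum_{k\le K}\frac{\mu^2(kdd')\,dd'}{\varphi(kdd')}=\log K+O(1)\qquad(1\le K\le Q^2).$$
The sum over $k$ is therefore
$$-w\int(x-u_S-v_T-1)_+\,G(x-u_S)G'(x-v_T)\,dx+o(\log2c).$$

Tuples with a repeated prime have total weight $o(1)$. By Mertens' theorem, the sums over $p_i,p_j$ tend to the integrals against $g_i(u_i)\,du_i$ and $h_j(v_j)\,dv_j$. Opening the convolutions and restoring the sign, we obtain $w$ times the term $(S,T)$ of $\mathcal E(I,J)$. The terms of $\mathcal E(I,J)$ with $S=I$ or $T=J$ vanish. This proves (5.4), and with it Propositions 5.1 and 2.1. ∎

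## 6. Comparison with random matrix theory

We use the Geronimo–Case–Borodin–Okounkov identity [BO], in the form given in [BW]. Let $\phi=e^{V_++V_-}$, where $V_+=\sum_{k>0}V_k\zeta^k$ and $V_-=\sum_{k<0}V_k\zeta^k$ are trigonometric polynomials. Denote Fourier coefficients by subscripts. Combined with Heine's formula, the identity states that
$$\int_{U(N)}\det\phi(\mathsf X)\,d\mathsf X=\exp\Big(\sum_{k\ge1}kV_kV_{-k}\Big)\det(1-K_N).\tag{6.1}$$
Here $d\mathsf X$ is Haar probability measure, and $K_N$ acts on $\ell^2\{N,N+1,\dots\}$ with entries
$$K_N(a,b)=\sum_{k\ge1}(e^{V_--V_+})_{a+k}\,(e^{V_+-V_-})_{-k-b}.$$

**Lemma 6.1.** *Let $k_i$ $(i\in I)$ and $l_j$ $(j\in J)$ be positive integers with $k_I,l_J\le2N$. Then*
$$\int_{U(N)}\prod_I\operatorname{tr}\mathsf X^{k_i}\prod_J\operatorname{tr}\mathsf X^{-l_j}\,d\mathsf X=(-1)^{|I|+|J|}\sum_\sigma E_N(I_\sigma,J_\sigma)\prod_{(i,j)\in\sigma}k_i\mathbf 1_{k_i=l_j},$$
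*where $E_N(\emptyset,\emptyset)=1$ and otherwise*
$$E_N(I,J)=-\mathbf 1_{k_I=l_J}\sum_{S\subseteq I,\,T\subseteq J}(-1)^{|S|+|T|}(k_I-k_S-l_T-N)_+ .$$

*Proof.* Take $V_+=\sum x_i\zeta^{k_i}$ and $V_-=\sum y_j\zeta^{-l_j}$, and extract the coefficient of $\prod x_i\prod y_j$ in (6.1). The left side gives the moment. The exponential gives the factors attached to $\sigma$.

Give $x_i$ weight $k_i$. Every monomial in an entry of $K_N$ has weight greater than $N$. So the terms of order at least two in the Fredholm expansion have weight greater than $2N\ge k_I$, and they do not contribute. We may thus replace the determinant by
$$1-\operatorname{tr}K_N=1-\sum_m(m-N)_+(e^{V_--V_+})_m(e^{V_+-V_-})_{-m}.$$
Let $S\subseteq I_\sigma$ index the $x_i$ taken from the second factor, and let $T\subseteq J_\sigma$ index the $y_j$ taken from the first. This forces $k_{I_\sigma}=l_{J_\sigma}$ and $m=k_{I_\sigma}-k_S-l_T$. The sign of the product is $(-1)^{|I_\sigma|+|J_\sigma|-|S|-|T|}$, which gives the stated formula. ∎

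### 6.1. Conclusion of the proof of Theorem 1.1

Let $\hat f=\prod g_j$ be as in Section 2, and put
$$\mathcal R_N=\int_{U(N)}\prod_{j=1}^n\Big(\frac1N\sum_{k\in\mathbb Z}g_j(k/N)\operatorname{tr}\mathsf X^k\Big)d\mathsf X .$$
Split each sum according to whether $k$ is positive, negative or zero. By (1.1), Lemma 6.1 applies to every term, and the resulting expressions are Riemann sums. Thus
$$\lim_{N\to\infty}\mathcal R_N=\sum_{I\cap J=\emptyset}(-1)^{|I|+|J|}\mathcal M(I,J)\prod_{\ell\notin I\cup J}g_\ell(0).$$
By (2.5) and Proposition 2.1, this is $\lim\langle Z(f)\rangle$.

On the other hand, write the eigenvalues of $\mathsf X$ as $e(x_a/N)$ with $|x_a|\le N/2$. By Poisson summation, the $j$-th factor in $\mathcal R_N$ is
$$\sum_a\sum_{\nu\in\mathbb Z}\check g_j(x_a+N\nu).$$
For $|x|\le N/2$, the sum $\sum_\nu\check g_j(x+N\nu)$ is $O((1+|x|)^{-2})$, and it tends pointwise to $\check g_j(x)$. The $k$-point correlation function of the $x_a$ is
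$$\det\Big(\frac{\sin\pi(x_a-x_b)}{N\sin(\pi(x_a-x_b)/N)}\Big)_{a,b\le k},$$
which is bounded and tends to $W^{(k)}$. Grouping equal indices and applying dominated convergence, we get $\mathcal R_N\to\mathcal S(f)$. This proves (2.1), and hence Theorem 1.1. ∎

### 6.2. Proof of Corollary 1.2

Write $f=f_1+f_2$ with $\hat f_1(u)=\hat f(u)\xi(s(u))$, where $\xi$ is smooth and equals $1$ near $0$. If the support of $\xi$ is small enough, then $\hat f_1$ has admissible support. By (2.4) and the reductions in Section 2, $\mathcal L(f_1;t)\ll\log^n(2+|t|)$ uniformly in $Q$. Theorem 1.1 and dominated convergence give the assertion for $f_1$.

For $f_2$, put $\mathbf 1=(1,\dots,1)$. For each tuple $\gamma$ of zeros,
$$\int f_2\Big(\frac\lambda{2\pi}(\gamma-t\mathbf 1)\Big)e^{-t^2}dt=\sqrt\pi\int\hat f_2(u)e^{-\lambda^2s(u)^2/4}Q^{iu\cdot\gamma}du .$$
Here $|\operatorname{Im}\gamma_j|\le\frac12$, and $|s(u)|$ is bounded below on the support. Integration by parts bounds the right side by $Q^{O(1)}e^{-c\lambda^2}\prod_j(1+|\gamma_j|)^{-2}$ for some $c>0$. Its sum over the zeros tends to $0$.

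Finally, $W^{(n)}$ is invariant under translation by multiples of $\mathbf 1$, while $\int f_2(x+y\mathbf 1)\,dy=0$. Hence $\int f_2W^{(n)}=0$, and the corollary follows. ∎
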